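\documentclass[amsmath,amssymb,nofootinbib,notitlepage]{revtex4-1}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\br}[1]{\left[#1\right]}
\newcommand{\pa}[1]{\left(#1\right)}
\newcommand{\pd}{\partial}

\begin{document}

\title{Hidden symmetry fixes the full stationary tidal response of Kerr}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exact conformal symmetry of Kerr perturbations constrains only those tides that are both stationary and axisymmetric.
This paper removes the assumption of axisymmetry.
For every spin and azimuthal number, the stationary Teukolsky equation has a second-order symmetry.
If a boundary condition respects this symmetry, and is analytic with moderate growth in the separation constant, then all of its response coefficients are fixed up to one sign.
Bosonic Love numbers must vanish, while the dissipation numbers and fermionic Love numbers must take their black hole values, up to that sign.
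The symmetry is broken at second order in the frequency.
At any nonzero frequency, every differential symmetry with meromorphic coefficients is a polynomial in the Carter operator.
\end{abstract}

\maketitle

\section{Introduction}

Consider a Kerr black hole with mass $M$ and spin parameter $|a|<M$, in Boyer-Lindquist coordinates, and let
\begin{align}
	x=\cos\theta,\qquad
	y=r-M,\qquad
	\sigma=\sqrt{M^2-a^2},\qquad
	\Delta=y^2-\sigma^2.
\end{align}
A massless perturbation of spin weight $s$ is encoded in a Teukolsky scalar $\Psi^{(s)}=e^{-i\omega t+im\phi}\Delta^{-s/2}\psi(y,x)$, where $2s$ and $m-s$ are integers.
After division into partial fractions, the master equation (Eq.~(4.7) of \cite{Teukolsky}) reads $E\psi=0$, with
\begin{subequations}
\label{eq:Master}
\begin{gather}
	E=L_1-L_2+2is\omega(y+iax)+\omega^2\pa{r^2+2Mr+4M^2+a^2x^2},\\
	L_i=\pd_{z_i}\pa{z_i^2-\sigma_i^2}\pd_{z_i}-\frac{2\beta_iz_i+\gamma_i}{z_i^2-\sigma_i^2},\qquad
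	\beta_i=p_ib_i,\qquad
	\gamma_i=\sigma_i^2p_i^2+b_i^2,\\
	(z_1,\sigma_1,p_1,b_1)=\pa{y,\sigma,s+2iM\omega,-iam+2iM^2\omega},\qquad
	(z_2,\sigma_2,p_2,b_2)=(x,1,s,m).
\end{gather}
\end{subequations}
A \textit{symmetry} is a differential operator $S$ in $(y,x)$ such that $ES=S'E$ for some differential operator $S'$, so that $S$ sends solutions to solutions.
Operators that differ by a left multiple of $E$ act identically on solutions and are identified (written $\equiv$).
One symmetry is always present, namely the Carter operator
\begin{align}
	K=L_2+2as\omega x-a^2\omega^2x^2.
\end{align}

For $\omega=m=0$, Lupsasca \cite{Lupsasca} found three first-order symmetries $H_0,H_\pm$ that generate $\mathsf{SL}(2,\mathbb{R})$.
Applied tides and induced responses lie in different representations of this group, which explains why the axisymmetric Love numbers vanish.
Ben Achour and Lupsasca \cite{BenAchour} then showed that the group is broken when $\omega\neq0$ or $m\neq0$, so that this selection rule does not apply.
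The excluded sector contains most stationary tides, including all fermionic ones and all those that dissipate.
This paper treats that sector, as follows:
\begin{enumerate}
	\item Secs.~\ref{sec:Symmetry} and \ref{sec:Ladder} describe a second-order symmetry $B$ that exists at $\omega=0$ for all $s$ and $m$, and that closes with $K$ on a quadratic algebra.
	For $m\neq0$ or $s=0$, it extends to first order in $\omega$.
	\item Sec.~\ref{sec:Love} proves the main result.
	Take a body with a Kerr exterior, whose boundary condition is entire in the separation constant and obeys a growth bound.
	Then $B$ preserves the stationary tides of this body if and only if its response coefficients are
	\begin{align}
		\label{eq:Main}
		k_\ell=\pm(-1)^{\ell-s+1}\frac{4^\ell(\ell+s)!(\ell-s)!}{(2\ell)!(2\ell+1)!}\prod_{j=-\ell}^{\ell}(\sigma j+iam),
	\end{align}
	with the same sign for every multipole $\ell$.
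	No horizon is assumed.
	This number is imaginary for bosons, so their Love numbers vanish for all $m$.
	For fermions, it is real and nonzero.
	\item Sec.~\ref{sec:Classification} classifies symmetries of arbitrary order.
	For $\omega\neq0$, those with meromorphic coefficients are polynomials in $K$, and the obstruction to any other is the constant $\frac{15}{2}M^2\omega^2$.
	For $\omega=0$ and $am\neq0$, those with rational coefficients are generated by $K$ and $B$, up to division by a polynomial in $K$.
\end{enumerate}
\textit{Note:} For a black hole, the values \eqref{eq:Main} are known from direct calculation \cite{LeTiec,Chia,CDI1,Fermions}.
What is new is that symmetry forces them.
The operator $B$ packages the ladder operators of Hui et al.\ \cite{Ladder}, which Goodenbour and Mason \cite{Twistor} have recently derived from second-order twistor operators, so no priority is claimed for its existence at $\omega=0$.

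\section{Symmetries of non-axisymmetric perturbations}
\label{sec:Symmetry}

Let $D_i=(z_i^2-\sigma_i^2)\pd_{z_i}$ and $N_i=D_i+z_i$.
Commuting the identity $(z_i^2-\sigma_i^2)L_i=D_i^2-2\beta_iz_i-\gamma_i$ with $D_i$ gives $[L_i,D_i]=2z_iL_i+2\beta_i$, and hence
\begin{align}
	\label{eq:Basic}
	[L_i,z_i]=2N_i,\qquad
	[L_i,N_i]=2z_iL_i+2N_i+2\beta_i.
\end{align}
Now define
\begin{align}
	E_*=L_1-L_2,\qquad
	\Lambda=xN_1+yN_2-xy,\qquad
	B=N_1N_2+xyL_2+\beta_1x+\beta_2y.
\end{align}
Radial operators commute with angular ones, so Eq.~\eqref{eq:Basic} implies, for all values of $\beta_i$ and $\gamma_i$, that
\begin{align}
	\label{eq:Commutators}
	[E_*,\Lambda]=2xyE_*+2(\beta_1x-\beta_2y),\qquad
	[E_*,B]=2yN_2E_*.
\end{align}

\subsection{Zero frequency}

When $\omega=0$, one has $E=E_*$, $K=L_2$, and $\beta_1x-\beta_2y=-sm(y+iax)$.
The operator $\Lambda$ is the axial boost of \cite{NearZone,BenAchour}, equal to $H_--\sigma^2H_+$ in axisymmetry.
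As found in \cite{BenAchour}, it is a symmetry only if $sm=0$.
By contrast, Eq.~\eqref{eq:Commutators} shows that
\begin{align}
	\label{eq:B}
	B=\pa{\Delta\pd_r+y}\br{\pa{x^2-1}\pd_x+x}+xyK+sm(y-iax)
\end{align}
is a symmetry for all $s$ and $m$.

This symmetry respects the physical regularity conditions.
A stationary field is regular on the axis and on the future horizon when
\begin{align}
	\label{eq:Regular}
	\psi=(1-x)^{\frac{|m+s|}{2}}(1+x)^{\frac{|m-s|}{2}}(y-\sigma)^{-\frac{s+\mu}{2}}\times(\text{smooth function}),\qquad
	\mu=-\frac{iam}{\sigma}.
\end{align}
Each of $x$, $y$, $D_1$, $D_2$, and $K$ preserves this form, and therefore so does $B$.

\subsection{First order in the frequency}

A small frequency has two effects on Eq.~\eqref{eq:Master}.
It shifts $\beta_1$ and $\gamma_1$, which leaves Eq.~\eqref{eq:Commutators} intact.
It also adds the term $2is\omega(y+iax)$, which is proportional to the amount by which $\Lambda$ fails to be a symmetry.
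For $m\neq0$, one can therefore use $\Lambda$ to remove it:
\begin{align}
	E\pa{1+\frac{i\omega}{m}\Lambda}=\br{1+\frac{i\omega}{m}(\Lambda+2xy)}E_*+O(\omega^2).
\end{align}
It follows that the second-order operator
\begin{align}
	\label{eq:Bomega}
	B_\omega=B+\frac{i\omega}{m}[\Lambda,B],
\end{align}
in which $B$ carries the shifted value of $\beta_1$, is a symmetry of the full Teukolsky equation modulo $\omega^2$.
For $s=0$, there is no term to remove and $B$ itself has this property, for any $m$.

\section{Action on separable solutions}
\label{sec:Ladder}

In this section and the next, $\omega=0$.
Suppressing the index $i$, define the ladder operators \cite{InfeldHull,Ladder}
\begin{align}
	U_j=D+jz+\frac{\beta}{j}.
\end{align}
For any complex $j\neq0$, they obey
\begin{subequations}
\begin{align}
	\label{eq:Intertwine}
	\br{L-j(j+1)}U_j&=(U_j+2z)\br{L-j(j-1)},\\
	\label{eq:Product}
	U_{-j}U_j&=\pa{z^2-\sigma_i^2}\br{L-j(j-1)}-\frac{\pa{j^2-p^2}\pa{\sigma_i^2j^2-b^2}}{j^2}.
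\end{align}
\end{subequations}
A separable solution is a product $f(y)g(x)$ with $L_1f=\lambda f$ and $L_2g=\lambda g$.
Write the separation constant as $\lambda=\nu(\nu+1)$.
By Eq.~\eqref{eq:Intertwine}, $U_{\nu+1}$ raises $\nu$ by one unit and $U_{-\nu}$ lowers it.
On a separable solution,
\begin{align}
	\label{eq:Decomposition}
	B=\frac{\nu+1}{2\nu+1}U^{(1)}_{\nu+1}U^{(2)}_{\nu+1}-\frac{\beta_1\beta_2}{\nu(\nu+1)}+\frac{\nu}{2\nu+1}U^{(1)}_{-\nu}U^{(2)}_{-\nu},
\end{align}
as one verifies by expanding the products and using $(\nu+1)^3+\nu^3=(2\nu+1)(\lambda+1)$.
The value $\nu=0$ is physical only for $s=m=0$, and the last two terms are then absent.

The separable solutions determine an operator completely.
Indeed, the relations $L_1\equiv L_2=K$ eliminate all second derivatives, at the cost of dividing by $\Delta$ and $x^2-1$.
Any operator thus takes the form
\begin{align}
	\label{eq:NormalForm}
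	S\equiv\sum_{i,j\in\{0,1\}}\sum_kc_{ijk}(y,x)\,\pd_y^i\pd_x^jK^k,\qquad
	S(fg)=\sum_{i,j,k}c_{ijk}\lambda^kf^{(i)}g^{(j)}.
\end{align}
The values of $f,f',g,g'$ at a point are arbitrary, so $S\equiv0$ if $S$ annihilates the separable solutions with generic $\lambda$.

The symmetry algebra can now be read off.
Call the three terms of Eq.~\eqref{eq:Decomposition} $B_+$, $B_0$, and $B_-$.
Then $C=[K,B]$ acts as $2(\nu+1)B_+-2\nu B_-$, and Eq.~\eqref{eq:Product} evaluates the products $B_\mp B_\pm$.
The result is
\begin{subequations}
\begin{align}
	[K,C]&\equiv2(KB+BK)+4\beta_1\beta_2,\\
	[B,C]&\equiv-2B^2+2\sigma^2(K+1)(3K+1)-2\pa{\gamma_1+\sigma^2\gamma_2}(2K+1)+2\pa{\gamma_1\gamma_2+\beta_1^2+\sigma^2\beta_2^2}.
\end{align}
\end{subequations}
This is the Racah algebra, which is familiar from the generic superintegrable system on the two-sphere \cite{KMP}.

\section{The symmetry fixes the tidal response}
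\label{sec:Love}

The idea of this section is that $B$ relates the response at multipole $\nu$ to the response at $\nu-1$, whereas $\nu\to-\nu-1$ leaves the equation unchanged and exchanges source with response.
At a physical multipole, $2\ell+1$ shifts lead to the same place as one reflection.
Comparing the two routes determines $k_\ell^2$.

\subsection{Response coefficients and admissible bodies}

Fix $s$ and $m$.
The angular functions that are regular on the axis are the spin-weighted harmonics $Y_\ell(x)$, with $\ell=\ell_0,\ell_0+1,\ldots$ and $\ell_0=\max(|s|,|m|)$.
For $2\nu\notin\mathbb{Z}$, the radial equation has the basis $f_\nu,f_{-\nu-1}$, where
\begin{align}
	\label{eq:Basis}
	f_\nu=(y+\sigma)^\nu\pa{\frac{y-\sigma}{y+\sigma}}^{\frac{s+\mu}{2}}{}_2F_1\pa{s-\nu,\mu-\nu;-2\nu;\frac{2\sigma}{y+\sigma}}
\end{align}
is the unique solution of the form $y^\nu(1+\ldots)$, with the dots denoting a series in $1/y$.
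Both basis functions are meromorphic in $\nu$.
They are regular at each physical value $\nu=\ell$, because the zero of $(-2\nu)_n$ in the hypergeometric series is canceled by a zero of $(s-\nu)_n$.
The response coefficient $k(\nu)$ of a radial solution $F_\nu$ is defined by
\begin{align}
	F_\nu\propto f_\nu+k(\nu)f_{-\nu-1},\qquad
	k_\ell=k(\ell),
\end{align}
with $k=\infty$ allowed for now.
This is the standard separation of source from response by analytic continuation \cite{KolSmolkin,LeTiec,CDI1}.
Up to normalization, $\mathrm{Re}\,k_\ell$ is the Love number and $\mathrm{Im}\,k_\ell$ is the dissipation number.

Now consider a body with a Kerr exterior and a separable boundary condition.
For each $\lambda$, its interior selects a radial solution $F_\nu$, which may be specified by its Cauchy data at some exterior radius $y_0>\sigma$:
\begin{align}
	F_\nu(y_0)=u(\lambda),\qquad
	D_1F_\nu(y_0)=v(\lambda).
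\end{align}
Call the body \textit{admissible} if $u$ and $v$ are entire in $\lambda$, do not vanish together at a physical multipole, and satisfy
\begin{align}
	\label{eq:Growth}
	|u|+|v|\le\text{const}\times e^{\kappa|\mathrm{Re}\,\nu|+\kappa'|\mathrm{Im}\,\nu|}\qquad
	\text{for some $\kappa$ and some }\kappa'<\frac{\pi}{2}.
\end{align}
A membrane whose boundary condition is polynomial in $K$ is admissible, and so is a horizon (Sec.~\ref{subsec:BH}).
Since $u$ and $v$ may be arbitrary polynomials, admissibility alone allows any finite set of the $k_\ell$ to take any values.
The main result is the following.

\medskip
\textit{For an admissible body, $B$ preserves the span of the tidal modes $F_\ell Y_\ell$ with $\ell\ge\ell_0$ if and only if the $k_\ell$ are given by Eq.~\eqref{eq:Main}, with one common sign.}

\subsection{The shift relation}

By Eq.~\eqref{eq:Intertwine} and a comparison of leading powers, $U^{(1)}_\nu f_{\nu-1}=(2\nu-1)f_\nu$.
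Replacing $\nu$ with $-\nu$ in this identity, acting with $U^{(1)}_\nu$, and using Eq.~\eqref{eq:Product} gives $U^{(1)}_\nu f_{-\nu}$.
Together, these say that
\begin{align}
	\label{eq:Raise}
	U^{(1)}_\nu\pa{f_{\nu-1}+kf_{-\nu}}=(2\nu-1)\br{f_\nu+w(\nu)kf_{-\nu-1}},\qquad
	w(\nu)=\frac{\pa{\nu^2-s^2}\pa{\sigma^2\nu^2+a^2m^2}}{\nu^2\pa{4\nu^2-1}}.
\end{align}
By continuity, this also holds at the physical values $\nu=\ell>\ell_0$.

For $\ell>\ell_0$, the constant in Eq.~\eqref{eq:Product} is nonzero for both $i=1$ and $i=2$, so $U_\ell$ and $U_{-\ell}$ are inverse to each other up to a factor.
The angular ladder operators preserve regularity on the axis.
They therefore map $Y_{\ell-1}$ and $Y_\ell$ to nonzero multiples of each other, and the lowering term of Eq.~\eqref{eq:Decomposition} annihilates $Y_{\ell_0}$.
It follows that $B$ preserves the tidal modes exactly when $U^{(1)}_\ell F_{\ell-1}\propto F_\ell$, that is, when
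\begin{align}
	\label{eq:Recursion}
	k_\ell=w(\ell)k_{\ell-1}\qquad(\ell>\ell_0).
\end{align}
The values \eqref{eq:Main} obey this recursion, which proves the ``if'' direction.

Conversely, assume Eq.~\eqref{eq:Recursion}, and consider the Wronskian
\begin{align}
	G(\nu)=\nu\br{\pa{U^{(1)}_\nu F_{\nu-1}}D_1F_\nu-F_\nu D_1\pa{U^{(1)}_\nu F_{\nu-1}}}_{y=y_0}.
\end{align}
Once the radial equation is used to eliminate $D_1^2F_{\nu-1}$, this is bilinear in the Cauchy data at $\nu$ and $\nu-1$, with coefficients that are polynomial in $\nu$.
By Eq.~\eqref{eq:Growth}, $G$ is entire and of exponential type, and its type along vertical lines is less than $\pi$.
Carlson's theorem (Sec.~9.2 of \cite{Boas}) states that such a function vanishes identically if it vanishes at $\nu_0,\nu_0+1,\nu_0+2,\ldots$ for some $\nu_0$.
Here $G(\ell)=0$ for all physical $\ell>\ell_0$, so $G=0$.
Thus $U^{(1)}_\nu F_{\nu-1}\propto F_\nu$ for generic complex $\nu$.

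\subsection{The reflection relation}

The Cauchy data depend on $\nu$ only through $\lambda$, so $F_\nu=F_{-\nu-1}$.
Hence $F_\nu=\alpha(\nu)f_\nu+\alpha(-\nu-1)f_{-\nu-1}$ for a single meromorphic function $\alpha$, which is not identically zero.
The response $k(\nu)=\alpha(-\nu-1)/\alpha(\nu)$ is therefore meromorphic, and it obeys both
\begin{align}
	\label{eq:Functional}
	k(\nu)=w(\nu)k(\nu-1),\qquad
	k(\nu)k(-\nu-1)=1.
\end{align}
Apply the first relation $2\ell+1$ times, starting from $\nu=\ell+\epsilon$, and then apply the second.
This gives
\begin{align}
	\label{eq:Crossing}
	k(\ell+\epsilon)k(\ell-\epsilon)=\prod_{j=-\ell}^\ell w(j+\epsilon).
\end{align}
In this product, $j\mp s$ runs over the integers from $-\ell\mp s$ to $\ell\mp s$.
The pairs $(2j-1,2j)$ cover the integers from $-2\ell-1$ to $2\ell$, and the pairs $(2j,2j+1)$ cover those from $-2\ell$ to $2\ell+1$.
Each of these four ranges contains zero once, so as $\epsilon\to0$,
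\begin{subequations}
\begin{align}
	\prod_j\br{(j+\epsilon)^2-s^2}&\sim(-1)^{2\ell}\epsilon^2\br{(\ell+s)!(\ell-s)!}^2,\\
	\prod_j(j+\epsilon)^2\br{4(j+\epsilon)^2-1}&\sim-4^{-2\ell}\epsilon^2\br{(2\ell)!(2\ell+1)!}^2.
\end{align}
\end{subequations}
The right side of Eq.~\eqref{eq:Crossing} thus has a finite limit.
Hence $k$ has no pole at $\ell$, and
\begin{align}
	\label{eq:Square}
	k_\ell^2=(-1)^{2\ell+1}\br{\frac{4^\ell(\ell+s)!(\ell-s)!}{(2\ell)!(2\ell+1)!}}^2\prod_{j=-\ell}^\ell\pa{\sigma^2j^2+a^2m^2}.
\end{align}
Pairing $j$ with $-j$ shows that $\prod_j(\sigma j+iam)^2=(-1)^{2\ell+1}\prod_j(\sigma^2j^2+a^2m^2)$.
Taking a square root then yields Eq.~\eqref{eq:Main}, and Eq.~\eqref{eq:Recursion} makes the sign independent of $\ell$.
This completes the proof.

\subsection{Black holes}
\label{subsec:BH}

It remains to check that a black hole satisfies the hypotheses.
The radial solution that is regular on the future horizon is
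\begin{align}
	\label{eq:Ingoing}
	F_\nu=(y-\sigma)^{-\frac{s+\mu}{2}}(y+\sigma)^{-\frac{s-\mu}{2}}\sum_{n=0}^\infty\frac{(-\nu-s)_n(\nu+1-s)_n}{n!\,\Gamma(n+1-s-\mu)}\zeta^n,\qquad
	\zeta=\frac{\sigma-y}{2\sigma}.
\end{align}
Each term is a polynomial in $\lambda$.
Since $|1/\Gamma(n+1-s-\mu)|\le\text{const}\times4^n/n!$, the series is bounded for complex $|\zeta|<\frac{1}{4}$ by a constant times $(1-2\sqrt{|\zeta|})^{-2(|\nu|+|s|+1)}$.
Cauchy's estimate then bounds its derivative, so Eq.~\eqref{eq:Growth} holds if $y_0$ is close enough to $\sigma$.
The $n=0$ term is nonzero unless $\mu=0$ and $s$ is a positive integer, in which case the $n=s$ term is nonzero for all $\ell\ge s$.
A black hole is therefore admissible.

Its tidal modes are preserved by $B$, because $B$ preserves the form \eqref{eq:Regular}.
Eq.~\eqref{eq:Square} then accounts for three facts at once:
\begin{itemize}
	\item For bosons, $2\ell+1$ is odd and $k_\ell^2\le0$. \textit{The Love numbers vanish for every $m$.}
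	\item For bosons, the product includes the factor with $j=0$. The dissipation numbers vanish exactly when $am=0$, which includes the case studied in \cite{Lupsasca}.
	\item For fermions, $2\ell+1$ is even and $k_\ell^2>0$. The Love numbers cannot vanish, and there is no dissipation.
\end{itemize}

The sign cannot be fixed by symmetry, because the same argument applies to the past horizon, whose modes follow from Eq.~\eqref{eq:Ingoing} by $(s,\mu)\to(-s,-\mu)$.
The hypergeometric connection formula, which has not been used so far, gives for the future horizon
\begin{align}
	k(\nu)=(2\sigma)^{2\nu+1}\frac{\Gamma(-2\nu-1)\Gamma(\nu+1-s)\Gamma(\nu+1-\mu)}{\Gamma(2\nu+1)\Gamma(-\nu-s)\Gamma(-\nu-\mu)}.
\end{align}
As $\nu\to\ell$, this tends to Eq.~\eqref{eq:Main} with the upper sign, while the past horizon gives the lower one.
An admissible body thus has the symmetry if and only if it responds exactly like a black hole or a white hole.

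\section{There are no further symmetries}
\label{sec:Classification}

The breaking found in \cite{BenAchour} concerns the transformations in $\mathsf{SL}(2,\mathbb{R})$.
Since $B$ survives where they do not, it is natural to ask whether other symmetries of higher order exist.
This section proves three statements, for operators of any order:
\begin{enumerate}
	\item[(a)] \textit{For any complex $\omega\neq0$, every symmetry whose coefficients are meromorphic in $(y,x)\in\mathbb{C}^2$ is a polynomial in $K$.}
	\item[(b)] \textit{If $S_0+\omega S_1+\omega^2S_2$ has meromorphic coefficients and is a symmetry modulo $\omega^3$, then $S_0$ is a polynomial in $K$. In particular, Eq.~\eqref{eq:Bomega} cannot be continued to the next order.}
	\item[(c)] \textit{For $\omega=0$ and $am\neq0$, let $S$ be a symmetry with rational coefficients. Then $Sq(K)$ lies in the algebra generated by $K$ and $B$, for some nonzero polynomial $q$.}
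\end{enumerate}
The generators $H_0,H_\pm$ have rational coefficients, and so do all the symmetries in Sec.~\ref{sec:Symmetry}.
An example of (c) is the scalar boost, for which $\Lambda K\equiv\frac{1}{2}C-B$.

\subsection{Characteristic coordinates}

Introduce complex coordinates $(\xi,\eta)$ through
\begin{align}
	y=\sigma\cosh\chi,\qquad
	x=\cosh\tau,\qquad
	\chi=\xi+\eta,\qquad
	\tau=\xi-\eta.
\end{align}
Acting on $\varphi=(\sinh\chi\sinh\tau)^{1/2}\psi$, the operator $E$ becomes $\pd_\xi\pd_\eta-V$, where
\begin{align}
	\label{eq:V}
	V=\frac{2\beta_1y+\gamma_1-\frac{1}{4}\sigma^2}{\Delta}-\frac{2\beta_2x+\gamma_2-\frac{1}{4}}{x^2-1}-2is\omega(y+iax)-\omega^2\pa{y^2+4My+7M^2+a^2x^2}.
\end{align}
Modulo $E$, every operator has a unique form without mixed derivatives.
For a symmetry $S$, write this form as
\begin{align}
	\label{eq:Symbol}
	S\equiv A\,\pd_\xi^n+\tilde{A}\,\pd_\eta^n+(\text{lower order}),
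\end{align}
where $n$ is its order.
A symmetry of order zero is a constant, so assume that $n\ge1$.
The highest-order terms of $ES\equiv0$ then give $A=A(\xi)$.
Moreover, $S$ is invariant under the maps $(\xi,\eta)\to(\eta,\xi)$, $(-\xi,-\eta)$, and $(\xi+i\pi,\eta+i\pi)$, since each of them fixes $(y,x)$.
Therefore,
\begin{align}
	\label{eq:Parity}
	\tilde{A}=A(\eta),\qquad
	A(-\xi)=(-1)^nA(\xi),\qquad
	A(\xi+i\pi)=A(\xi).
\end{align}
Call $A\pd_\xi^n$ the leading term of $S$.
Leading terms multiply under composition, and two symmetries with the same leading term differ by one of lower order.
The leading terms of $K$, $B$, and $C$ are, respectively,
\begin{align}
	\label{eq:Leading}
	\frac{1}{4}\pd_\xi^2,\qquad
	\frac{\sigma}{4}\cosh(2\xi)\,\pd_\xi^2,\qquad
	\frac{\sigma}{4}\sinh(2\xi)\,\pd_\xi^3.
\end{align}

\subsection{Nonzero frequency}

The obstruction comes from transporting a symmetry around the closed complex characteristic $\eta\to\eta+2\pi i$.
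This is most easily done with formal pseudodifferential operators $\sum_{k\le n}c_k(\xi,\eta)\pd_\xi^k$, as in the dressing method of soliton theory \cite{Dickey}.

Let $P=\pd_\xi^{-1}V$, so that $E=\pd_\xi(\pd_\eta-P)$.
Division of $S$ on the right by $\pd_\eta-P$ leaves a unique remainder $\hat{S}=A\pd_\xi^n+\ldots$ that is free of $\pd_\eta$.
The symmetry condition then implies the Lax equation
\begin{align}
	\label{eq:Lax}
	\pd_\eta\hat{S}=[P,\hat{S}].
\end{align}
Restrict $\xi$ to a small generic disk, and choose a path from $\eta_0$ to $\eta_0+2\pi i$ that avoids the poles of $V$ and of the coefficients of $S$.
Along this path, solve $\pd_\eta W=PW$ with $W(\eta_0)=1$, by integrating order by order in $\pd_\xi^{-1}$.
By Eq.~\eqref{eq:Lax}, $W^{-1}\hat{S}W$ is independent of $\eta$.
Since $\hat{S}$ is periodic, $\hat{S}(\eta_0)$ commutes with the monodromy
\begin{align}
	\mathcal{M}=W(\eta_0+2\pi i)=1+I\,\pd_\xi^{-1}+O\pa{\pd_\xi^{-2}},\qquad
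	I=\int_{\eta_0}^{\eta_0+2\pi i}V\,\mathrm{d}\eta.
\end{align}

The first two terms of $V$ are even about each of their poles, so they have no residues.
They also decay as $\mathrm{Re}\,\eta\to\infty$, so they do not contribute to $I$.
The averages of $y$, $x$, $y^2$, and $x^2$ over a period are $0$, $0$, $\frac{1}{2}\sigma^2$, and $\frac{1}{2}$.
Hence
\begin{align}
	\label{eq:Obstruction}
	\frac{I}{2\pi i}=-\omega^2\pa{7M^2+\frac{\sigma^2+a^2}{2}}=-\frac{15}{2}M^2\omega^2,
\end{align}
independently of $s$, $m$, $a$, and $\xi$.

The term of order $n-2$ in $[\mathcal{M},\hat{S}]=0$ reads $IA'(\xi)=0$.
For $\omega\neq0$, $A$ is therefore constant, and $n$ is even by Eq.~\eqref{eq:Parity}.
Subtracting a multiple of $K^{n/2}$ from $S$ lowers its order, and (a) follows by induction.

For (b), the same construction applies modulo any power of $\omega$.
The first step is to show that $\mathcal{M}=1+O(\omega^2)$.
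For $m\neq0$, $\mathcal{M}$ commutes modulo $\omega^2$ with both $\hat{K}$ and $\hat{B}_\omega$.
Suppose that $\mathcal{M}-1$ had a nonzero term of order $\omega^0$ or $\omega^1$.
The lowest such term, $h(\xi)\pd_\xi^{-k}+\ldots$ with $k\ge1$ and $h\neq0$, would commute with $\hat{K}$ and $\hat{B}$ at $\omega=0$.
By Eq.~\eqref{eq:Leading}, this requires $h'=0$ and then $kh\sinh2\xi=0$, which is a contradiction.
The conclusion extends to $m=0$, because every coefficient of $\mathcal{M}$ is a polynomial in $m$.

Thus $\mathcal{M}=1+\omega^2\mathcal{M}_2+O(\omega^3)$, with $\mathcal{M}_2=-15\pi iM^2\pd_\xi^{-1}+\ldots$ by Eq.~\eqref{eq:Obstruction}.
A symmetry modulo $\omega^3$ must then have $[\mathcal{M}_2,\hat{S}_0]=0$, whatever the orders of $S_1$ and $S_2$.
The leading coefficient of $S_0$ is again constant, and the same induction proves (b).

\subsection{Zero frequency}

Now let $\omega=0$ and $am\neq0$, and let $S$ have rational coefficients.
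App.~\ref{app:Poles} shows that their poles can only lie on $y=\pm\sigma$ and $x=\pm1$.
The coefficients in Eq.~\eqref{eq:Symbol} are then polynomials in $e^{\pm\chi}$, $e^{\pm\tau}$, $1/\sinh\chi$, and $1/\sinh\tau$.
Since $A$ does not depend on $\eta$, it has no poles at all, and by Eq.~\eqref{eq:Parity} it is a Laurent polynomial in $e^{2\xi}$.

Say that $S$ has degree at most $d$ if all of its coefficients are $O(e^{d\chi})$ as $\chi\to\infty$ at fixed generic $\tau$.
Degrees are subadditive under composition.
Eliminating mixed derivatives does not raise the degree, because $V$ and its derivatives are bounded in this limit.
The operator $K$ has degree $0$, while $B$ and $C$ have degree $1$.
Let $\mathcal{S}_d$ be the space of rational symmetries of degree at most $d$, and let $\mathcal{A}_d$ be its intersection with the algebra generated by $K$ and $B$.

Take $S\in\mathcal{S}_d$ of order $n$.
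Since $2\xi=\chi+\tau$, Eq.~\eqref{eq:Parity} leaves two possibilities.
If $n$ is even, then $A$ is a polynomial in $\cosh2\xi$ of degree at most $d$.
If $n$ is odd, then $A$ is $\sinh2\xi$ times such a polynomial of degree at most $d-1$.
For $n>2d$, Eq.~\eqref{eq:Leading} shows that this leading term is also that of a linear combination of the operators
\begin{align}
	B^jK^{\frac{n}{2}-j}\quad(j\le d)\qquad\text{or}\qquad
	CB^jK^{\frac{n-3}{2}-j}\quad(j\le d-1),
\end{align}
all of which lie in $\mathcal{A}_d$.
Modulo $\mathcal{A}_d$, the order of $S$ can thus be lowered to at most $2d$.
At each remaining order, the possible leading terms form a finite-dimensional space, so $\mathcal{S}_d/\mathcal{A}_d$ is finite-dimensional.
The operators $S,SK,SK^2,\ldots$ are therefore linearly dependent modulo $\mathcal{A}_d$, which proves (c).

\section{Discussion}

Several symmetry arguments for the vanishing of black hole Love numbers now exist, and they differ in their scope:
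\begin{enumerate}
	\item The $\mathsf{SL}(2,\mathbb{R})$ of \cite{Lupsasca,BenAchour} is exact, but it requires $m=0$.
	The geometric symmetries of \cite{Berens} cover all $m$, but for Schwarzschild.
	\item The ladder symmetry of \cite{Ladder} and the near-zone symmetries of \cite{CDI2,NearZone} apply to Kerr with $m\neq0$.
	These arguments start from the solution selected by the horizon, and then use the symmetry to control its behavior at infinity.
	A converse question, in which the metric is varied and the horizon condition is kept, is studied in \cite{Converse}.
	\item The twistor construction of \cite{Twistor} obtains the stationary symmetries from flat spacetime.
	That paper announces a companion letter on the vanishing of the conservative response, which I have not seen.
\end{enumerate}
The result of Sec.~\ref{sec:Love} is of a different kind.
It treats the boundary condition as unknown, and it shows that symmetry determines both the real and the imaginary part of the response, for bosons and fermions alike.
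The idea of combining a shift relation with a reflection is borrowed from the bootstrap of Liouville theory \cite{Teschner}, and the use of Carlson's theorem is borrowed from Regge theory.

A new mechanism is needed for $am\neq0$, because sources and responses no longer lie in inequivalent representations.
If $n_\ell$ is any nonzero solution of Eq.~\eqref{eq:Recursion}, then the map $f_\ell Y_\ell\mapsto n_\ell f_{-\ell-1}Y_\ell$ commutes with $K$ and $B$.
By statement (c), it also commutes with any other rational symmetry, except possibly on finitely many multipoles.
This equivalence is what allows a spinning black hole to dissipate without breaking the symmetry.

It also shows that some hypothesis on the body is necessary.
Without admissibility, $B$ still determines every $k_\ell$ from the lowest one through Eq.~\eqref{eq:Recursion}, but $k_{\ell_0}$ remains free.
Only this weaker conclusion is established for a star with a regular center, where the behavior $r^\nu$ is not entire in $\lambda$.
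The axisymmetric argument of \cite{Lupsasca} makes no such hypothesis, since it has a larger algebra at its disposal.

Near-zone symmetries such as those of \cite{Castro,CDI2,NearZone} are obtained by dropping frequency-dependent terms from the wave equation.
Sec.~\ref{sec:Classification} shows that, at fixed $\omega$ and $m$, no correction with meromorphic coefficients can make a stationary hidden symmetry exact, apart from polynomials in $K$.
The obstruction \eqref{eq:Obstruction} has a familiar counterpart.
At order $\omega^2$ and large $\ell$, the renormalized angular momentum $\nu$ of \cite{MST} obeys $\nu(\nu+1)-\ell(\ell+1)\approx-\frac{15}{2}M^2\omega^2$, so the radial and angular ladders no longer have the same spacing.

Finally, the stationary argument involves the background only through $\sigma$ and $a$.
The static gravito-electromagnetic master equation of Kerr-Newman (Eq.~(3) of \cite{KN}, in the positive-spin sector) is the $s=2$ radial equation with $\sigma^2=M^2-a^2-Q^2$, and Eq.~\eqref{eq:Main} reproduces its response coefficient (Eq.~(10) of \cite{KN}).
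It would be interesting to lift $B$ to the unseparated Einstein-Maxwell system, and to extend the analysis to extremal black holes.

\appendix

\section{Poles of stationary symmetries}
\label{app:Poles}

Let $\omega=0$ and $am\neq0$, and let $S$ be a symmetry with rational coefficients, written as in Eq.~\eqref{eq:NormalForm}.
Suppose that some $c_{ijk}$ has a pole along an irreducible curve $\Gamma$ other than $y=\pm\sigma$ or $x=\pm1$.
At a generic point of $\Gamma$, one can choose $\lambda$, $f$, and $g$ so that the most singular terms of $S(fg)$ do not cancel.
Then $\varphi=(\sinh\chi\sinh\tau)^{1/2}S(fg)$ has a pole along $\Gamma$, and it solves $\pd_\xi\pd_\eta\varphi=V\varphi$ with $V$ regular at that point.

If $\Gamma$ is locally given by $h=0$, the most singular term of this equation requires $\pd_\xi h\,\pd_\eta h=0$ on $\Gamma$.
Up to an exchange of $\xi$ and $\eta$, the curve is thus a line $\xi=\xi_0$.
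Writing $\varphi=\varphi_0(\eta)(\xi-\xi_0)^{-n}+\ldots$, the term in $(\xi-\xi_0)^{-n-1}$ gives $\varphi_0'=0$.
The leading polar coefficient of $S(fg)$ can now be computed in two ways, which yields
\begin{align}
	\label{eq:Residue}
	\frac{\varphi_0}{\sqrt{\sinh(\xi_0+\eta)\sinh(\xi_0-\eta)}}=\sum_{i,j\in\{0,1\}}\rho_{ij}(\eta)\,f^{(i)}g^{(j)}\Big|_{\xi=\xi_0},\qquad
	\varphi_0\neq0.
\end{align}
The right side comes from expanding Eq.~\eqref{eq:NormalForm} about $\xi_0$ and eliminating higher derivatives of $f$ and $g$ with their differential equations.
The $\rho_{ij}$ are meromorphic on the whole $\eta$-plane.

Continue Eq.~\eqref{eq:Residue} to the vicinity of $\eta=\xi_0$, and then once around this point.
The left side is multiplied by a constant, which must be an eigenvalue of the monodromy acting on the four-dimensional space of products $f\otimes g$.
On this loop, $x-1$ winds twice around zero.
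The exponents of $g$ at $x=1$ are $\pm\frac{1}{2}(m+s)$, and $m+s$ is an integer, so both angular eigenvalues equal $1$.
There are two cases:
\begin{itemize}
	\item If $\sinh2\xi_0\neq0$, then $f$ is single-valued on the loop and all four eigenvalues equal $1$.
	The left side of Eq.~\eqref{eq:Residue}, however, changes sign.
	\item If $\sinh2\xi_0=0$, then $y$ winds twice around $\sigma$ or $-\sigma$, where the exponents of $f$ are $\pm\frac{1}{2}(s+\mu)$ or $\pm\frac{1}{2}(s-\mu)$.
	All four eigenvalues have modulus $e^{\pm2\pi am/\sigma}\neq1$.
	The left side, however, is single-valued.
\end{itemize}
Both cases are contradictory, so no such pole exists.
The second case is the only place where $am\neq0$ is used.
It corresponds to the lines $y=\pm\sigma x$, which is where the axisymmetric generators $H_0,H_\pm$ have their poles.

\begin{thebibliography}{99}

\bibitem{Teukolsky}
S.~A.~Teukolsky, ``Perturbations of a rotating black hole. I,'' Astrophys.\ J.\ \textbf{185} (1973) 635.

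\bibitem{Lupsasca}
A.~Lupsasca, ``Why there is no Love in black holes,'' arXiv:2506.05298.

\bibitem{BenAchour}
J.~Ben Achour and A.~Lupsasca, ``Nonlinear Love symmetry of the Kerr black hole,'' arXiv:2612.29245.

\bibitem{LeTiec}
A.~Le Tiec, M.~Casals, and E.~Franzin, ``Tidal Love numbers of Kerr black holes,'' Phys.\ Rev.\ D \textbf{103} (2021) 084021, arXiv:2010.15795.

\bibitem{Chia}
H.~S.~Chia, ``Tidal deformation and dissipation of rotating black holes,'' Phys.\ Rev.\ D \textbf{104} (2021) 024013, arXiv:2010.07300.

\bibitem{CDI1}
P.~Charalambous, S.~Dubovsky, and M.~M.~Ivanov, ``On the vanishing of Love numbers for Kerr black holes,'' JHEP \textbf{05} (2021) 038, arXiv:2102.08917.

\bibitem{Fermions}
S.~Chakraborty, P.~Heidmann, and P.~Pani, ``Fermionic response of black holes in general relativity,'' Phys.\ Rev.\ D \textbf{113} (2026) L061503, arXiv:2508.20155.

\bibitem{Ladder}
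L.~Hui, A.~Joyce, R.~Penco, L.~Santoni, and A.~R.~Solomon, ``Ladder symmetries of black holes: Implications for Love numbers and no-hair theorems,'' JCAP \textbf{01} (2022) 032, arXiv:2105.01069.

\bibitem{Twistor}
A.~Goodenbour and L.~J.~Mason, ``Minitwistors, black holes \& perturbations,'' arXiv:2612.00228.

\bibitem{NearZone}
L.~Hui, A.~Joyce, R.~Penco, L.~Santoni, and A.~R.~Solomon, ``Near-zone symmetries of Kerr black holes,'' JHEP \textbf{09} (2022) 049, arXiv:2203.08832.

\bibitem{InfeldHull}
L.~Infeld and T.~E.~Hull, ``The factorization method,'' Rev.\ Mod.\ Phys.\ \textbf{23} (1951) 21.

\bibitem{KMP}
E.~G.~Kalnins, W.~Miller, Jr., and S.~Post, ``Wilson polynomials and the generic superintegrable system on the 2-sphere,'' J.\ Phys.\ A \textbf{40} (2007) 11525.

\bibitem{KolSmolkin}
B.~Kol and M.~Smolkin, ``Black hole stereotyping: Induced gravito-static polarization,'' JHEP \textbf{02} (2012) 010, arXiv:1110.3764.

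\bibitem{Boas}
R.~P.~Boas, \textit{Entire Functions} (Academic Press, 1954).

\bibitem{Dickey}
L.~A.~Dickey, \textit{Soliton Equations and Hamiltonian Systems}, 2nd ed.\ (World Scientific, 2003).

\bibitem{Berens}
R.~Berens, L.~Hui, D.~McLoughlin, R.~Penco, and J.~Staunton, ``Geometric symmetries for the vanishing of the black hole tidal Love numbers,'' arXiv:2510.18952.

\bibitem{CDI2}
P.~Charalambous, S.~Dubovsky, and M.~M.~Ivanov, ``Hidden symmetry of vanishing Love,'' Phys.\ Rev.\ Lett.\ \textbf{127} (2021) 101101, arXiv:2103.01234.

\bibitem{Converse}
C.~Sharma, S.~Roy, and S.~Sarkar, ``Ladder symmetry: The necessary and sufficient condition for vanishing Love numbers,'' arXiv:2511.09670.

\bibitem{Teschner}
J.~Teschner, ``On the Liouville three-point function,'' Phys.\ Lett.\ B \textbf{363} (1995) 65, arXiv:hep-th/9507109.

\bibitem{Castro}
A.~Castro, A.~Maloney, and A.~Strominger, ``Hidden conformal symmetry of the Kerr black hole,'' Phys.\ Rev.\ D \textbf{82} (2010) 024008, arXiv:1004.0996.

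\bibitem{MST}
S.~Mano, H.~Suzuki, and E.~Takasugi, ``Analytic solutions of the Teukolsky equation and their low frequency expansions,'' Prog.\ Theor.\ Phys.\ \textbf{95} (1996) 1079, arXiv:gr-qc/9603020.

\bibitem{KN}
S.~Chakraborty, T.~Katagiri, P.~Pani, and J.-X.~Shi, ``Vanishing Love numbers of Kerr-Newman black holes,'' arXiv:2610.17179.

\end{thebibliography}

\end{document}
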